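\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\round}{round}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\algnewcommand{\IfThen}[2]{\State \algorithmicif\ #1\ \algorithmicthen\ #2}

\title{A short proof that the word problem for the\\
mapping class group is quasi-linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
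\maketitle

\begin{abstract}
We solve the word problem for the mapping class group of a compact surface in
$O(n \log^2(n))$ time, by an elementary method for evaluating compositions of
piecewise-linear maps.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 20F10, 57K20, 68W40.

\section{Introduction}

Let $S$ be a compact surface, orientable or not, with or without boundary.
Its \emph{mapping class group} $\MCG(S)$ consists of its homeomorphisms modulo isotopy;
neither is required to fix $\partial S$ pointwise.
The \emph{word problem} asks whether a given word of length $n$, over a finite generating set, represents the identity.
Bell and Schleimer~\cite[Theorem~1.1]{BS} solved it in $O(n \log^3(n))$ time, with constants polynomial in $|\chi(S)|$.
We give a short proof of their theorem, which also saves a logarithm.

\begin{theorem}\label{Thm:Word}
The word problem for $\MCG(S)$ can be solved in $O(n \log^2(n))$ time.
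For the standard generators, the implied constant is at most a fixed polynomial in $|\chi(S)|$.
\end{theorem}

The standard generators are recalled in Section~\ref{Sec:Generators}.
Mapping classes act on coordinates for curves by piecewise-linear maps.
This classical fact reduces Theorem~\ref{Thm:Word} to a statement with no topology in it.
(See Definition~\ref{Def:PL} for the terms used.)

\begin{theorem}\label{Thm:PL}
Fix $K$.
Given piecewise-linear maps $\phi_1, \ldots, \phi_n \colon \ZZ^d \to \ZZ^d$ of size at most $K$, and a vector $x \in \ZZ^d$ whose entries have at most $n$ bits, we can compute $\phi_n \circ \cdots \circ \phi_1(x)$ in $O(n \log^2(n))$ time.
The implied constant is at most a fixed polynomial in $d$.
\end{theorem}

Here is the idea.
To run $k$ consecutive maps we need only the signs, at the current vector, of certain linear forms with $O(k)$--bit coefficients.
So we store the leading $O(dk)$ bits of the values of a basis of such forms.
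These give the value of any other such form, unless there is severe cancellation.
When there is, we ask the next level of the recursion for the value, and we exchange the offending form into the basis.
By Cramer's rule this happens only $O(d^2)$ times.

\subsection{Reduction to a special case}

To change generating set, substitute a fixed word for each letter.
This multiplies $n$ by at most the length of the longest such word.
So the polynomial bound holds whenever these words have polynomial length.
For an arbitrary generating set the constant depends on that set, but the time is still below $n \log^3(n)$ for all large $n$.

If $S$ is disconnected, follow each component through the word.
Either the components are permuted non-trivially, or we obtain one word problem of length at most $n$ for each component.
(Adding spheres shows that $\chi(S)$ does not then measure the size of $S$.
So we read $|\chi(S)|$ as the sum of $1 + |\chi|$ over the components.
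The standard generators are those of the components, together with transpositions of homeomorphic components.)

If $S$ is connected and $\chi(S) \geq 0$ then $\MCG(S)$ is finite, except for the torus.
There it is $\GL(2, \ZZ)$, and we apply Theorem~\ref{Thm:PL} to linear maps and the two basis vectors.
From now on $S$ is connected, $\chi(S) < 0$, and the generators are standard.

\subsection{Corollaries}

\begin{remark}
As observed in~\cite{BS}, gluing pairs of pants to $\partial S$ handles the variant of the group in which the boundary is fixed pointwise.
In particular, each braid group has an $O(n \log^2(n))$ solution to its word problem.
\end{remark}

\subsection{History and other work}

Solving the word problem by acting on coordinates for curves goes back to Dehn~\cite{Dehn}.
Penner~\cite{Penner84, Penner06} gave explicit formulas for the action.
Applying these one letter at a time takes quadratic time.
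For other quadratic algorithms see Mosher~\cite{Mosher}, Hamidi-Tehrani~\cite{HT}, and Dynnikov~\cite{Dynnikov}.
Margalit, Strenner, Taylor, and Yurtta\c{s}~\cite{MSTY} use the same action to compute stretch factors.

The closest work is~\cite{BS}.
Following Dynnikov, Bell and Schleimer record a mapping class by a matrix of intersection numbers.
They halve the word, and they combine the halves using a fast algorithm for intersection numbers.
That algorithm is a second recursion, in the style of the half-GCD algorithm, which simplifies pairs of train tracks.
We keep their strategy of halving the word and working with leading bits, and also their use of homology to detect hyperelliptic classes.
However, we use a single recursion, and we neither compute intersection numbers of pairs of long curves nor split train tracks.

Letting leading bits steer an exact computation is the idea of Lehmer~\cite{Lehmer}, made recursive by Knuth and Sch\"onhage; see~\cite{Moller}.
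Trying low precision first, and asking for more on failure, is the \emph{floating-point filter} of computational geometry~\cite{FVW}.
That small integer forms see at most $d$ scales in a vector (our Lemma~\ref{Lem:Scales}) is the principle behind the rounding theorem of Frank and Tardos~\cite{FT}.
They find the scales by lattice reduction; we wait for the queries to reveal them.

\section{Background}

Running times are for deterministic multi-tape Turing machines.
Let $M(n)$ bound the time to multiply $n$--bit integers.
We assume, as is usual, that $M(n)/n$ is non-decreasing and that $M(cn) \leq c^2 M(n)$ for integers $c \geq 1$.
Division with remainder then takes $O(M(n))$ time~\cite[Chapter~1]{BZ}.
By Harvey and van der Hoeven~\cite{HH} we may take $M(n) = O(n \log(n))$.
We prove both theorems with the bound $O(M(n) \log(n))$.
The notation $O_d(\cdot)$ hides a factor bounded by a fixed polynomial in $d$.

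\subsection{Forms and piecewise-linear maps}

A \emph{form} is a row vector $a \in \ZZ^d$; its value at a column vector $x$ is $ax$.
Write $\norm{a}$ for its $\ell^1$--norm.
For a matrix $A$, write $\norm{A}$ for the largest norm of a row.
Then $\norm{aA} \leq \norm{a} \norm{A}$ and $\norm{AB} \leq \norm{A} \norm{B}$.

\begin{definition}\label{Def:PL}
Let $K$ be a positive integer.
A \emph{piecewise-linear map} $\phi \colon \ZZ^d \to \ZZ^d$ of \emph{size} at most $K$ is given by
\begin{itemize}
\item a list of at most $K$ forms, called \emph{tests}, and
\item an integer matrix for each way of assigning a sign ($-$, $0$, or $+$) to every test,
\end{itemize}
where all of these forms and matrices have norm at most $2^K$.
We set $\phi(x) = Ax$, where $A$ is the matrix selected by the signs of the tests at $x$.
\end{definition}

No continuity is assumed.
Note that $\phi(cx) = c\,\phi(x)$ for positive integers $c$.

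\section{Generators, doubles, and coordinates}

In this section we deduce Theorem~\ref{Thm:Word} from Theorem~\ref{Thm:PL}.
The material is classical.
We include it in order to treat all surfaces together and to control the constants.

\subsection{Standard generators}\label{Sec:Generators}

Build $S$ from a sphere by altering $\ell = g + b$ small discs, the \emph{sites}, placed in order along a meridian.
The first $g$ sites become handles (or cross-caps, if $S$ is non-orientable) and the last $b$ become holes.
The \emph{standard generators} are the following, whenever the sites that they mention exist.
\begin{enumerate}
\item
For orientable $S$: Lickorish's twists~\cite{Lickorish64}, each lying in one handle or two consecutive handles, and the reflection $\rho$ in the plane of the meridian.
For non-orientable $S$: the twists about the curves through two consecutive cross-caps, the twist about the curve through the first four, and the cross-cap slide in the first two.
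\item
The half-twists exchanging consecutive sites of the same type.
\item
The slides of the first hole around the one or two standard loops in the last cross-cap or handle.
\end{enumerate}
The first family generates when $b = 0$; see~\cite{Lickorish64}, \cite{Lickorish63}, and~\cite[Theorem~3.1]{Szepietowski}.
By the Birman exact sequence~\cite{Birman, Korkmaz}, the kernel of filling in the holes is generated by the half-twists of holes, together with slides of one hole around loops generating the fundamental group of the closed surface.
Conjugating the third family by the second gives such slides.
So the three families generate $\MCG(S)$.

Let $c_i$ be a circle of latitude between sites $i$ and $i + 1$.
Cut $S$ along $c_2, \ldots, c_{\ell - 2}$, making no cut if $\ell \leq 3$, and call the pieces \emph{blocks}.
Each block has negative Euler characteristic and at most three sites.
So, as $S$ varies, only finitely many kinds of block occur.

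Let $G$ consist of the identity, the standard generators other than $\rho$, their inverses, and (for orientable $S$) the conjugates of all of these by $\rho$.
The one property of $G$ that we need is the following.
\begin{quote}
$(\ast)$ Each element of $G$ is supported in at most four consecutive blocks.
There it is a copy of one of finitely many model homeomorphisms, which do not depend on $S$.
\end{quote}

\subsection{The double}

Take the orientation double cover of $S$, and identify the two preimages of each point of $\partial S$.
The result is a closed oriented surface $\Sigma$, with $\chi(\Sigma) = 2\chi(S)$ and with a projection $\pi \colon \Sigma \to S$.
It is connected unless $S$ is closed and orientable, when it is two copies of $S$.
Points of the cover are points of $S$ with a local orientation.
So each homeomorphism $f$ of $S$ has a canonical orientation-preserving lift $\hat f$ to $\Sigma$, and isotopies lift as well.

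\begin{lemma}\label{Lem:Double}
The homomorphism $\MCG(S) \to \MCG(\Sigma)$ given by $f \mapsto \hat f$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\hat f$ is isotopic to the identity.
Then $f \circ \pi = \pi \circ \hat f$ is homotopic to $\pi$.
So $f_*$ agrees with an inner automorphism of $\pi_1(S)$ on the image of the fundamental group of a component of $\Sigma$.
This image contains all squares.
Square roots in $\pi_1(S)$ are unique, as non-trivial elements have infinite cyclic centralisers.
Hence $f_*$ is inner, and $f$ is homotopic to the identity.
On a compact surface with $\chi < 0$, homotopic homeomorphisms are isotopic (Baer and Epstein; see~\cite[Section~6]{Epstein}).
\end{proof}

\subsection{Curve coordinates}

Consider a closed oriented surface with a pants decomposition, having cuffs $\gamma_1, \ldots, \gamma_N$.
Thicken the cuffs to annuli, and identify each annulus and each remaining pair of pants with a fixed model.
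Call this data a \emph{chart}.
A \emph{multi-curve} is a disjoint union of essential simple closed curves; parallel components are allowed.
It is in \emph{standard position}, with \emph{coordinates} $(m_i, t_i)_{i = 1}^N$, if
\begin{itemize}
\item in the annulus about $\gamma_i$ it consists of $m_i$ crossing arcs with twisting $t_i$, or of $t_i$ copies of $\gamma_i$ when $m_i = 0$, and
\item in each pair of pants it is the model system of essential arcs determined by the three adjacent numbers $m_i$.
\end{itemize}

We use the following theorem of Dehn, Thurston, and Penner.
See~\cite{Penner84}, \cite[Section~1.2 and Addendum]{PH}, and~\cite{Penner06}.

\begin{theorem}\label{Thm:DT}
Fix a chart.
\begin{enumerate}
\item
Every multi-curve is isotopic to one in standard position.
This gives a bijection from isotopy classes of multi-curves to those integer vectors $(m_i, t_i)$ such that $m_i \geq 0$, such that $t_i \geq 0$ when $m_i = 0$, and such that the sum of the $m_i$ around each pair of pants is even.
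\item
The Dehn twist about $\gamma_i$, in the appropriate direction, adds $m_i$ to $t_i$ and changes no other coordinate.
\item
Let $f$ be a mapping class preserving each component and its orientation.
Then the set of coordinate vectors is covered by finitely many cones, on each of which $f$ acts by a rational matrix.
Each cone is defined by finitely many homogeneous integral linear inequalities, strict or not.
\end{enumerate}
\end{theorem}

For each kind of block, fix a chart on its preimage in $\Sigma$.
These glue to give a chart on $\Sigma$, whose cuffs include the lifts of the cutting circles.
It has $N = 3|\chi(S)|$ cuffs.
Set $d = 2N$, and write $[\mu] \in \ZZ^d$ for the coordinates of a multi-curve $\mu$.

\begin{proposition}\label{Prop:Action}
There are positive integers $K$ and $Q$, independent of $S$, with the following property.
For each $f \in G$ there is a piecewise-linear map $\phi_f \colon \ZZ^d \to \ZZ^d$, of size at most $K$, so that $\phi_f([\mu]) = Q\,[\hat f(\mu)]$ for all multi-curves $\mu$.
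\end{proposition}

\begin{proof}
Let $Y \subset \Sigma$ be the preimage of the blocks given by $(\ast)$, enlarged to contain the annuli about its boundary cuffs.
Suppose that $\mu$ is in standard position.
Then $\mu \cap Y$ is determined by the coordinates at the cuffs in $Y$, and its arcs are essential.
Outside of $Y$, the multi-curve $\hat f(\mu)$ equals $\mu$.
Inside of $Y$ we return it to standard position by an isotopy fixing $\partial Y$: remove its bigons with the cuffs, straighten it in each pair of pants, and push the twisting into the annuli.
Thus only the coordinates at the cuffs in $Y$ change.
Their new values are a function of their old values, and this function depends only on the chart on $Y$ and on $\hat f|Y$.
By $(\ast)$ only finitely many such functions occur, over all $S$.

Each function can be computed in any closed surface containing $Y$.
We use the double of $Y$ along its boundary.
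Coordinates on $Y$ extend linearly to this double: give the mirror image of each interior cuff the same $m_i$ and zero twisting.
So, by Theorem~\ref{Thm:DT}(3), each function is given by rational matrices on finitely many cones.
Take the forms defining these cones as tests, and let $Q$ be a common denominator for all of the matrices of all of the functions.
Multiply the matrices by $Q$, and extend them by $Q$ times the identity on the other coordinates.
(Lists of signs that never occur may be given any matrix, say zero.)
The number of tests, and all norms, are bounded independently of $S$.
\end{proof}

Let $\mu_0$ be the multi-curve consisting of $i$ copies of $\gamma_i$, for each $i$.
Let $\mu_1$ be the multi-curve with $m_i = 2$ and $t_i = 0$, for each $i$.

\begin{lemma}\label{Lem:Trivial}
An orientation-preserving mapping class of $\Sigma$ which fixes $\mu_0$ and $\mu_1$, and acts trivially on $H_1(\Sigma; \ZZ/3)$, is the identity.
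\end{lemma}

\begin{proof}
The multiplicities in $\mu_0$ are distinct, so the class has a representative preserving every cuff.
It also preserves the sides of every cuff.
Indeed, exchanging the sides of a non-separating cuff negates its non-zero homology class.
Exchanging the sides of a separating cuff exchanges two non-zero summands of homology.
So each pair of pants is preserved, as is each of its boundary circles.
The class is therefore a product of powers of the twists about the $\gamma_i$, say with exponents $k_i$.
By Theorem~\ref{Thm:DT}(2) the image of $\mu_1$ has $t_i = 2k_i$.
So every $k_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Word}]
If the word contains an odd number of letters $\rho^{\pm 1}$ then it reverses orientation, so is non-trivial.
Otherwise delete those letters, and conjugate by $\rho$ each letter that was preceded by an odd number of them.
We obtain an equivalent word $f = f_n \circ \cdots \circ f_1$ over $G$.
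Pad it with identities so that $n \geq d$.

The algorithm has a table, of size $O_d(1)$, listing for each element of $G$ its piecewise-linear map and the action of its lift on $H_1(\Sigma; \ZZ/3)$.
Multiplying matrices modulo three finds the action of $\hat f$ on this homology in $O_d(n)$ time.
For $j = 0, 1$, Theorem~\ref{Thm:PL} computes
\[
\phi_{f_n} \circ \cdots \circ \phi_{f_1}([\mu_j]) = Q^n\,[\hat f(\mu_j)]
\]
in $O_d(M(n) \log(n))$ time.
We compare this with $Q^n [\mu_j]$, found by repeated squaring.
By Lemmas~\ref{Lem:Double} and~\ref{Lem:Trivial}, the class $f$ is trivial exactly when both comparisons give equality and the action on homology is trivial.
Finally, $d = 6|\chi(S)|$.
\end{proof}

It remains to prove Theorem~\ref{Thm:PL}.

\section{Caching}

Throughout this section we fix a vector $x \in \ZZ^d$ and an integer $h \geq 1$.
A form is \emph{small} if its norm is at most $2^h$.
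Set $D = 2^{dh}$.

\subsection{Scales}

\begin{lemma}\label{Lem:Cramer}
Suppose that a small form $a$ lies in the span of independent small forms $a_1, \ldots, a_r$.
Then $qa = \sum_i u_i a_i$ for integers with $1 \leq q \leq D$ and $|u_i| \leq D$.
\end{lemma}

\begin{proof}
Apply Cramer's rule to a non-zero $r \times r$ minor of the matrix with rows $a_i$.
The absolute value of a determinant is at most the product of the $\ell^1$--norms of its rows.
Here that product is at most $2^{rh} \leq D$.
\end{proof}

\begin{lemma}\label{Lem:Scales}
Suppose that $b_1, \ldots, b_s$ are small forms with $0 < |b_{i+1} x| \leq |b_i x| / (2D)$ for all $i < s$.
Then $s \leq d$.
\end{lemma}

\begin{proof}
If $s > d$ then the forms are dependent.
By Lemma~\ref{Lem:Cramer} they satisfy a non-trivial relation with integer coefficients of absolute value at most $D$.
Let $b_i$ be the first form with a non-zero coefficient.
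Evaluating the relation at $x$ gives the contradiction
\[
|b_i x| \leq D \sum_{j > i} |b_j x| \leq |b_i x| \sum_{j = i + 1}^{s} 2^{i - j} < |b_i x|. \qedhere
\]
\end{proof}

\subsection{Estimates}

\begin{definition}
Let $p \geq 1$.
A \emph{$p$--estimate} of an integer $v$ is a floating-point number $y = u \cdot 2^e$, stored as a pair of integers $(u, e)$ with $|u| < 2^{p + 3}$, such that
\[
|y - v| \leq 2^{-p} |y|.
\]
An \emph{$(h, p)$--oracle} for $x$ is a procedure which, given a form $a$ with $\norm{a} \leq 2^h$, returns a $p$--estimate of $ax$.
\end{definition}

The error here is relative.
So $y$ has the same sign as $v$, it vanishes exactly when $v$ does, and $|y|/2 \leq |v| \leq 2|y|$.
Let $\round_p(z)$ be the result of keeping the leading $p + 3$ bits of $z$.
Setting $y = \round_p(z)$, we have $|y - z| \leq 2^{-p-2} |y|$ and $|z| \leq 2|y|$.
Therefore
\begin{equation}\label{Eqn:Round}
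\text{if } |z - v| \leq 2^{-p-2} |z| \text{ then $\round_p(z)$ is a $p$--estimate of $v$.}
\end{equation}

\subsection{The cache}

Set $p = 8dh$.
Suppose that $\calO$ is an $(h, 2p)$--oracle for $x$.
A \emph{cache} for $\calO$ keeps a table of \emph{slots} $(a_1, y_1), \ldots, (a_r, y_r)$, initially empty.
It answers queries by Algorithm~\ref{Alg:Cache}, retaining the table from one query to the next.

\begin{algorithm}[ht]
\caption{\textsc{Query}}\label{Alg:Cache}
\begin{algorithmic}[1]
\Require{A small form $a$.}
\Ensure{A $p$--estimate of $ax$.}
\If{$a$ is not in the span of $a_1, \ldots, a_r$}
  \State $z \gets \calO(a)$; add a new slot $(a, z)$; \Return $\round_p(z)$
\EndIf
\State write $a = \sum_i c_i a_i$; $I \gets \{ i : c_i \neq 0 \}$
\IfThen{$y_i = 0$ for all $i \in I$}{\Return $0$} \label{Line:Zero}
\State choose $j \in I$ maximising $|y_j|$; $\theta \gets |y_j| / (8D)$
\State compute $z$ with $|z - \sum_i c_i y_i| \leq 2^{-2p} |y_j|$ \label{Line:Sum}
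\If{$|z| < \theta$} \Comment{Severe cancellation.}
  \State $z \gets \calO(a)$; overwrite slot $j$ with $(a, z)$ \label{Line:Exchange}
\EndIf
\State \Return $\round_p(z)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{Prop:Cache}
The cache is an $(h, p)$--oracle for $x$.
However many queries it receives, it calls $\calO$ at most $d(d + 1)$ times in total.
If the entries of $x$ have at most $L$ bits then the table occupies $O_d(h + \log(L))$ bits, and each query takes $O_d(M(h) + \log(L))$ time outside of $\calO$.
\end{proposition}

\begin{proof}
At all times $y_i$ is a $2p$--estimate of $a_i x$.
Also, the $a_i$ are small and independent; Line~\ref{Line:Exchange} preserves independence because $c_j \neq 0$.
So there are at most $d$ slots, and $|c_i| \leq D$ by Lemma~\ref{Lem:Cramer}.

\emph{Correctness.}
Line~\ref{Line:Zero} is correct because $y_i = 0$ implies $a_i x = 0$.
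Answers coming from $\calO$ are correct by~\eqref{Eqn:Round}.
For $i \in I$ we have $|y_i - a_i x| \leq 2^{-2p} |y_j|$.
So the number $z$ found on Line~\ref{Line:Sum} satisfies
\begin{equation}\label{Eqn:Error}
|z - ax| \leq (dD + 1)\, 2^{-2p} |y_j| \leq 16 d D^2\, 2^{-2p}\, \theta \leq 2^{-p-2}\, \theta.
\end{equation}
The last step uses $2^p = D^8$ and $D^6 \geq 2^{6d} \geq 64d$.
Thus, if $|z| \geq \theta$, the answer is again correct by~\eqref{Eqn:Round}.

\emph{Calls to $\calO$.}
If instead $|z| < \theta$ then~\eqref{Eqn:Error} gives
\[
|ax| \leq 2\theta = \frac{|y_j|}{4D} \leq \frac{|a_j x|}{2D}.
\]
Moreover $a_j x \neq 0$, because we passed Line~\ref{Line:Zero}.
So the forms that are successively removed from any one slot satisfy the hypothesis of Lemma~\ref{Lem:Scales}.
Hence each slot is created once and overwritten at most $d$ times.
Every call to $\calO$ does one or the other, so there are at most $d(d + 1)$ calls.

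\emph{Cost.}
Non-zero estimates have absolute value between $1/2$ and $2^{h + L + 1}$.
So their exponents have $O(\log(p) + \log(L))$ bits, which gives the bound on the table.
Fraction-free Gaussian elimination~\cite{Bareiss} decides if $a$ is in the span, and finds $c_i = u_i / q$ as in Lemma~\ref{Lem:Cramer}.
It uses $O(d^3)$ arithmetic operations on integers of $O(dh)$ bits.
For Line~\ref{Line:Sum}, choose $e$ with $2^e \leq 2^{-3p} |y_j| < 2^{e + 1}$.
For $i \in I$, round $y_i / 2^e$ to an integer $w_i$.
This is a shift, and $w_i$ has $O(p)$ bits.
Take $z = 2^e \lfloor \sum_{i \in I} u_i w_i / q \rfloor$.
The error is at most $(dD + 1) 2^e \leq 2^{-2p} |y_j|$, as required.
In all we use $O_d(1)$ arithmetic operations on integers of $O(dh)$ bits, and $O(d)$ additions and comparisons of exponents.
\end{proof}

\section{Composing}

Let $\phi_1, \ldots, \phi_n$ and $x$ be as in Theorem~\ref{Thm:PL}.
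Padding with identity maps, we may assume that $n$ is a power of two.
Set $x_0 = x$ and $x_i = \phi_i(x_{i - 1})$.
Let $A_i$ be the matrix that $\phi_i$ selects at $x_{i - 1}$, so $x_i = A_i x_{i - 1}$.
Algorithm~\ref{Alg:Product} multiplies the $A_i$ without computing the intermediate vectors.

\begin{algorithm}[ht]
\caption{$\textsc{Product}(s, k, \calO)$}\label{Alg:Product}
\begin{algorithmic}[1]
\Require{A power of two $k$, an index $s \leq n - k$, and a $(Kk, 16dKk)$--oracle $\calO$ for $x_s$.}
\Ensure{The matrix $A_{s + k} \cdots A_{s + 1}$.}
\State $\calC \gets$ a new cache for $\calO$, with $h = Kk$
\IfThen{$k = 1$}{ask $\calC$ for the tests of $\phi_{s + 1}$; \Return the selected matrix}
\State $B \gets \textsc{Product}(s,\ k/2,\ a \mapsto \calC(a))$
\State $B' \gets \textsc{Product}(s + k/2,\ k/2,\ a \mapsto \calC(aB))$
\State \Return $B'B$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{Thm:PL}]
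We prove that Algorithm~\ref{Alg:Product} is correct by induction on $k$.
By Proposition~\ref{Prop:Cache}, the cache $\calC$ is a $(Kk, 8dKk)$--oracle for $x_s$.
When $k = 1$ it gives the signs of the tests at $x_s$, and so we find $A_{s + 1}$.
When $k > 1$, its precision $8dKk = 16dK(k/2)$ is exactly what the recursive calls require.
So the first call returns $B = A_{s + k/2} \cdots A_{s + 1}$.
Note that $\norm{B} \leq 2^{Kk/2}$.
If $\norm{a} \leq 2^{Kk/2}$ then $\norm{aB} \leq 2^{Kk}$ and $(aB) x_s = a x_{s + k/2}$.
Thus the second call also receives a valid oracle, and $B'B$ is the desired product.

We run $\textsc{Product}(0, n, \calO)$, where $\calO$ computes $ax$ exactly and then rounds.
We multiply $x$ by the resulting matrix to obtain $x_n$.
This last step, and the at most $d(d + 1)$ calls to this outermost oracle, take $O_d(M(n))$ time.

Now consider a call of length $k$.
If $k = 1$ then its cache receives at most $K$ queries.
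Otherwise its cache is queried only by the caches of its two children, and so at most $2d(d + 1)$ times by Proposition~\ref{Prop:Cache}.
We charge to this call the work done by its own cache, the products $aB$, and the product $B'B$.
The entries of $x_s$ have $O(n)$ bits, while those of $B$ and $B'$ have $O(k)$ bits.
So the charge is $O_d(M(k) + \log(n))$.

This also pays for moving the heads of a Turing machine.
Keep the active calls on a stack, where a call of length $k$ occupies $O_d(k + \log(n))$ cells.
Control only passes between a call and its children, which are adjacent to it on the stack, and it does so $O(d^2)$ times.
The maps $\phi_i$ are read once, in order.

For each power of two $k \leq n$ there are $n/k$ calls of length $k$.
So the total time is
\[
\sum_k \frac{n}{k} \cdot O_d\bigl(M(k) + \log(n)\bigr) = O_d\bigl(M(n) \log(n)\bigr). \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{Thm:Word}.

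\section{Remarks and questions}

\begin{remark}
Algorithm~\ref{Alg:Product} learns the signs of the tests of $\phi_s$ before it reads $\phi_{s + 1}$.
So each map may be chosen in the light of the earlier signs.
Thus $n$ steps of a fixed program that adds, subtracts, and compares a fixed number of integer registers, initially of $O(n)$ bits, can be simulated in $O(M(n) \log(n))$ time.
\end{remark}

\begin{remark}
Theorems~1.2 and~1.3 of~\cite{BS}, on intersection numbers and curve shortening, are of independent interest.
We neither use nor reprove them.
\end{remark}

\begin{question}
Can the word problem for $\MCG(S)$ be solved in $O(M(n))$ time?
\end{question}

\end{document}
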